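\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\begin{document}
\title{\normalsize\bf THE DIRICHLET PROBLEM FOR THE $p$-D'ALEMBERTIAN\\ IN CURVED SPACETIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the Dirichlet problem for the elliptic $p$-d'Alembertian, for every $p<1$, between two spacelike Cauchy hypersurfaces of an arbitrary globally hyperbolic spacetime. A solution that is smooth in the interior and has timelike gradient exists if and only if the boundary data increase strictly between causally related points. No curvature or compactness condition is needed. The main step is to prove that a causal segment in a level set of a possibly discontinuous solution can never end in the interior of the domain. It follows that the singular set of a solution is exactly the union of the inextendible causal curves lying in its level sets. We also construct global $p$-harmonic temporal functions on spatially compact spacetimes without observer horizons.
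\end{abstract}

\section{Introduction and statement of main results}

A classical theorem of Bartnik and Simon \cite{bs} solves the Dirichlet problem for maximal hypersurfaces of Minkowski space whenever the data have a spacelike extension. The equation degenerates at the light cone, and their proof has two parts. A light segment contained in a variational solution extends to the boundary, and away from such segments the solution is smooth. Gerhardt \cite{ge} and Bartnik \cite{ba} carried the theory to curved spacetimes.

A second elliptic operator has recently entered Lorentzian geometry. In signature $(+,-,\ldots,-)$, the $p$-d'Alembertian
\[
\Box_pu=-\mathrm{div}(|\nabla u|^{p-2}\nabla u),\qquad p<1,
\]
is elliptic on functions with timelike gradient. It comes from the convex Hamiltonians of McCann \cite{mc} and Mondino and Suhr \cite{ms}. Its comparison theory was developed by Beran et al.\ \cite{oct}, and it gives an elliptic proof of the Lorentzian splitting theorems \cite{qui}. See \cite{br1} for a survey and \cite{bgmv} for the associated gradient flow.

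The basic questions of existence and regularity are harder than for the $p$-Laplacian. Let $T$ be a unit future timelike field, and define the \emph{hyperbolic angle} $\theta$ of $u$ by $\cosh\theta=g(T,\nabla u)/|\nabla u|$. The ellipticity ratio is of order $e^{4\theta}$, and the energy does not bound $\theta$. In \cite{qui} a bound is available for Busemann functions near a line, while for distances to Cauchy hypersurfaces such bounds can fail \cite{gmo}. Ohanyan \cite{oh} proved that weak solutions are smooth when their differential stays locally in a compact set of timelike covectors, and used such solutions in cosmological rigidity. Braun \cite{br2} used local solutions as coordinates. We know of no general existence theorem for the Dirichlet problem, nor of an analogue of the extension property of light segments. In this paper we prove both.

Our main tool is a pair of barriers on the two sides of a light cone. The difficulty, absent for maximal hypersurfaces, is that the problem is critical. Power barriers on the two sides lead to the same limiting exponent $\frac{2-p}{4(1-p)}$, and we need a correction smaller than any power to pass it. The hyperbolic angle is then bounded by the two-point method of Ishii and Lions \cite{il}. As in Caffarelli's work on free boundaries \cite{ca}, the bound takes the form of a wider cone of monotonicity.

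Let $(M,g)$ be a smooth spacetime of dimension $n+1\geq2$, let $\Omega\subset M$ be open, and fix $p<1$. A function $u:\Omega\to\R$ is \emph{causal} if it is nondecreasing along future directed causal curves. It is then locally bounded, and we denote by $u_*\leq u^*$ its lower and upper semicontinuous envelopes. Its \emph{level sets} are the closed sets
\[
Z_c=\{x\in\Omega:\ u_*(x)\leq c\leq u^*(x)\}.
\]
A $C^1$ function is \emph{temporal} if its gradient is future timelike. A causal function $u$ is a \emph{subsolution} if $\Box_p\psi\geq0$ at each local maximum of $u^*-\psi$, for each locally defined $C^2$ temporal function $\psi$. It is a \emph{supersolution} if $\Box_p\psi\leq0$ at each local minimum of $u_*-\psi$, and it is \emph{$p$-harmonic} if it is both. Local minimizers of the natural energy are $p$-harmonic (Lemma \ref{min}). Our first theorem describes the singularities.

\begin{Theorem}\label{structure}
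Let $u$ be $p$-harmonic on $\Omega$. Then we have:\\[1mm]
$(i)$~ Every non-constant causal curve in $Z_c$ can be prolonged, within $Z_c$, to a causal curve that is inextendible in $\Omega$.\\[1mm]
$(ii)$~ Each point of $\Omega$ either has a neighbourhood where $u$ is smooth and temporal, or lies on an inextendible causal curve contained in some $Z_c$. If $u$ is constant on no non-empty open set, this curve is an achronal null geodesic of $\Omega$.
\end{Theorem}

\noindent
This gives a necessary and sufficient condition for solvability.

\begin{Theorem}\label{dirichlet}
Let $M$ be globally hyperbolic, let $S_0$ and $S_1\subset I^+(S_0)$ be smooth spacelike Cauchy hypersurfaces, and put $\Omega=I^+(S_0)\cap I^-(S_1)$. Given $\varphi\in C^0(S_0\cup S_1)$, the problem
\[
\Box_pu=0\ \mbox{ in }\Omega,\qquad u=\varphi\ \mbox{ on }S_0\cup S_1
\]
has a temporal solution $u\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ if and only if
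\begin{equation}\label{compat}
\varphi(y)<\varphi(x)\qquad\mbox{for all }y\in S_0\mbox{ and }x\in S_1\cap J^+(y).
\end{equation}
\end{Theorem}

\noindent
Taking $\varphi=0$ on $S_0$ and $\varphi=1$ on $S_1$, we get:

\begin{Corollary}
The region between $S_0$ and $S_1$ is foliated by smooth spacelike Cauchy hypersurfaces that are the level sets of a $p$-harmonic temporal function.
\end{Corollary}

\noindent
In the spatially compact case we can say more.

\begin{Theorem}\label{compact}
Let $M$ be globally hyperbolic with compact Cauchy hypersurfaces.\\[1mm]
$(i)$~ The solution in Theorem \ref{dirichlet} is unique.\\[1mm]
$(ii)$~ Assume that $M$ has no observer horizons, in the sense that each of the sets $I^\pm(x)$, $x\in M$, contains a Cauchy hypersurface. Then non-constant $p$-harmonic functions on $M$ exist, and all of them are smooth and temporal.
\end{Theorem}

Section 2 contains the preliminaries and two local computations. Theorems \ref{structure} and \ref{dirichlet} are proved in section 3, and Theorem \ref{compact} in section 4.

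\section{The $p$-d'Alembertian near the light cone}

We use the standard causality theory of \cite{bee}. Put $\alpha=1-p>0$. For a future timelike covector $\zeta$, with unit dual vector $N$, let
\[
a(\zeta)=(2-p)N\otimes N-g^{-1}=\alpha\,N\otimes N+\sum_{i=1}^ne_i\otimes e_i,
\]
where $N,e_1,\ldots,e_n$ is an orthonormal basis. For temporal $\psi$ we have $\Box_p\psi=|\nabla\psi|^{p-2}L\psi$, where $L\psi=a^{ij}(d\psi)\nabla_i\nabla_j\psi$. If $\chi'>0$, then
\begin{equation}\label{chain}
L\chi(\psi)=\chi'L\psi+\alpha\chi''|\nabla\psi|^2 .
\end{equation}
We call a basis $E_0,\ldots,E_n$ \emph{adapted} to $\zeta$ if $\sum_\mu E_\mu\otimes E_\mu$ is a positive multiple of $a(\zeta)$.

For a causal function, $u^*(x)=\inf_{I^+(x)}u$ and $u_*(x)=\sup_{I^-(x)}u$. Hence both envelopes are causal, and $u^*(y)\leq u_*(x)$ if $y\ll x$. Replacing $u$ by $-u$ and reversing the time orientation interchanges subsolutions and supersolutions.

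The energy density is the convex function $H(\zeta)=-|\zeta|^p/p$ on the future cone, with $H=-\log|\zeta|$ if $p=0$. A causal function has locally bounded variation, and $du$ denotes the absolutely continuous part of its derivative.

\begin{Lemma}\label{min}
Let $u$ be causal with $H(du)\in L^1_{loc}$. Assume $\int(H(d\tilde u)-H(du))\geq0$ for every causal $\tilde u$ that equals $u$ outside a compact set. Then $u$ is $p$-harmonic.
\end{Lemma}
\begin{proof}
Suppose $u^*-\psi$ has a local maximum at $x$ and $\Box_p\psi(x)<0$. We may assume that the maximum is strict and equal to zero. For small $\varepsilon>0$, replace $u$ near $x$ by $\min(u,\psi-\varepsilon)$. This gives a causal competitor $\tilde u$, and $w=u-\tilde u\geq0$ is positive on an open subset of $I^+(x)$. Put $V=|\nabla\psi|^{p-2}\nabla\psi$. Since $w+\psi$ is causal near $x$, the singular part of the measure $Vw$ is nonnegative. By convexity,
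\[
\int\big(H(du)-H(d\tilde u)\big)\geq-\int dw(V)\geq\int w\,\mathrm{div}V=-\int w\,\Box_p\psi>0,
\]
a contradiction. Time reversal gives the supersolution property.
\end{proof}

We first compute $L$ in null coordinates. Every point has arbitrarily small globally hyperbolic neighbourhoods that are causally convex in a convex normal neighbourhood. We call them \emph{simple}, and take causal relations inside them. For $y\ll z$ in a simple neighbourhood put
\[
D=J^+(y)\cap J^-(z),\qquad \partial^+D=D\setminus I^-(z).
\]
Let $\gamma$ be the geodesic with $\gamma(0)=y$ and $\gamma(1)=z$, slightly extended. The retarded and advanced times
\[
v(x)=\sup\{t:\gamma(t)\leq x\},\qquad s(x)=\inf\{t:x\leq\gamma(t)\}
\]
are continuous near $D=\{0\leq v\leq s\leq1\}$, and $\partial^+D=D\cap\{s=1\}$. Where $v<s$, that is, away from $\gamma$, they are smooth with future null gradients, and $\omega=g(\nabla v,\nabla s)>0$.

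A function $w=w(v,s)$ with $w_v,w_s>0$ is temporal there, with $|\nabla w|^2=2\omega w_vw_s$. We have $\nabla^2w(N,N)=\frac12g(\nabla w,\nabla\log|\nabla w|^2)$ and $\mathrm{tr}_g\nabla^2w=2\omega w_{vs}+O(w_v+w_s)$. Therefore
\begin{equation}\label{null}
\frac{Lw}{\omega}=\frac{2-p}{2}\left(\frac{w_s}{w_v}w_{vv}+\frac{w_v}{w_s}w_{ss}\right)-p\,w_{vs}+O(w_v+w_s).
\end{equation}
On compact sets disjoint from $\gamma$, the constant in the error term does not depend on $w$.

Next we introduce the function that will control the hyperbolic angle. Let $U$ be a coordinate ball with compact closure in a convex normal neighbourhood, and let $\|\cdot\|$ be the coordinate norm. For $x,y\in U$ write
\[
\xi=\exp_y^{-1}x=\tau T+rR,\qquad \nu=\tau-r,
\]
where $r\geq0$ and $R$ is a unit spacelike vector orthogonal to $T(y)$. Given $y_0\in U$ and $0<\delta\leq1/4$, define for $\tau\geq0$
\begin{equation}\label{Phi}
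\Phi(x,y)=\nu+\delta\left(\tau+\tau^{3/2}-\|y-y_0\|^2\right).
\end{equation}

\begin{Lemma}\label{two}
There is $\rho_0\in(0,1)$, independent of $\delta$ and $y_0$, such that the following holds at every pair $(x,y)$ with
\begin{equation}\label{range}
0<\tau<\rho_0,\qquad-2\delta\tau<\nu<0,\qquad\|y-y_0\|^2<2\tau .
\end{equation}
The covectors $d_x\Phi$ and $-d_y\Phi$ are future timelike, and they have adapted bases $(E_\mu)$ and $(F_\mu)$ for which the vectors $V_\mu=(E_\mu,F_\mu)$ satisfy
\[
d\Phi(V_\mu)=0\quad(0\leq\mu\leq n),\qquad\sum_\mu\nabla^2\Phi(V_\mu,V_\mu)>0 .
\]
\end{Lemma}
\begin{proof}
All constants below are independent of $\delta$. We identify $T_xM$ with $T_yM$ by parallel transport along the geodesic from $y$ to $x$. We write $E=E^0T+E^1R+E^\perp$ and $E^-=E^0-E^1$, and $|E^\perp|^2=-g(E^\perp,E^\perp)$.

Move $x$ and $y$ along geodesics with bounded initial velocities $E$ and $F$. Denote the initial derivatives by primes, and put $\Delta=E-F$. The function $\tau$ is smooth across the diagonal, so
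\[
\tau'=\Delta^0+O(\tau),\qquad\tau''=O(1).
\]
For $q=g(\xi,\xi)=2\tau\nu-\nu^2$, the first variation formula gives
\[
\nu\tau'+r\nu'=\tfrac12q'=g(\xi,\Delta)=\nu\Delta^0+r\Delta^- .
\]
Hence $\nu'=\Delta^-+O(\delta\tau)$. By (\ref{range}), both $\nabla_x\Phi$ and $-\nabla_y\Phi$ are then of the form
\begin{equation}\label{grad}
T+R+\delta\big(T+O(\sqrt\tau)\big).
\end{equation}

Complete $T,R$ to an orthonormal basis by $f_2,\ldots,f_n$, and set
\[
B_0=T+R+\delta T,\qquad B_1=T+R+\delta R,\qquad B_i=\sqrt{2\delta+\delta^2}\,f_i .
\]
This is $\sqrt{2\delta+\delta^2}$ times an orthonormal basis. In it, a vector (\ref{grad}) has coordinates $(1,0,\ldots,0)+O(\sqrt\tau)$, so it is future timelike for small $\tau$. Put
\[
\hat F_0=-\nabla_y\Phi,\qquad\hat E_0=\frac{|\nabla_y\Phi|^2}{|\nabla_x\Phi|^2}\,\nabla_x\Phi .
\]
By Gram--Schmidt we complete these to multiples $(\hat E_\mu)$ and $(\hat F_\mu)$ of orthonormal bases, whose $B$-coordinates differ from those of $(B_\mu)$ by $O(\sqrt\tau)$. We take
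\[
V_0=\sqrt\alpha\,(\hat E_0,\hat F_0),\qquad V_1=(\hat E_1,-\hat F_1),\qquad V_i=(\hat E_i,\hat F_i)\quad(i\geq2).
\]
The two bases are adapted, and $d\Phi(V_\mu)=0$. In each pair $(E,F)=V_\mu$ both vectors are bounded and lie within $O(\sqrt\delta)$ of the line $\R\xi$. Moreover
\[
\Delta^-=O(\delta),\qquad|\Delta^\perp|^2=O(\delta\tau).
\]

Let $J(t)=F+t\Delta+K(t)$, with $K(0)=K(1)=0$, be the Jacobi field joining $F$ to $E$, written in a parallel frame. The curvature term of the Jacobi equation depends only on $J$ modulo $\xi$, so $K$ and $\dot K$ are $O(\tau^2\sqrt\delta)$. The curvature term of the second variation formula is quadratic in $J\wedge\xi$, so it is $O(\tau^2\delta)$. Since $\int_0^1\dot K=0$, that formula gives
\[
\tfrac12q''=g(\Delta,\Delta)+O(\delta\tau^2)=\Delta^-(2\Delta^0-\Delta^-)-|\Delta^\perp|^2+O(\delta\tau^2).
\]
On the other hand,
\[
\tfrac12q''=r\nu''+\nu'(2\tau'-\nu')+\nu\tau''=r\nu''+\Delta^-(2\Delta^0-\Delta^-)+O(\delta\tau).
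\]
As $r\geq\tau$, we get $\nu''=O(\delta)$, and so
\[
\nabla^2\Phi(V_\mu,V_\mu)=\tfrac34\,\delta\,\tau^{-1/2}(\tau')^2+O(\delta).
\]
For $V_1$ we have $\tau'=2+O(\sqrt\tau)$. The sum is therefore positive if $\rho_0$ is small.
\end{proof}

\section{Proof of main results}

We use two known results. The first is the theorem on sums, applied to $-u_*$ and $u^*$ and combined with the two viscosity inequalities. It may be written with covariant Hessians, because the Christoffel terms involve only first derivatives.

\begin{Proposition}[{\cite[Theorem 3.2]{cil}}]\label{sums}
Let $u$ be $p$-harmonic, and let $\Psi$ be smooth near a local minimum $(x,y)$ of $u_*(x)-u^*(y)-\Psi(x,y)$. Assume that $d_x\Psi$ and $-d_y\Psi$ are future timelike there, with adapted bases $(E_\mu)$ and $(F_\mu)$. Then $\sum_\mu\nabla^2\Psi(V_\mu,V_\mu)\leq0$, where $V_\mu=(E_\mu,F_\mu)$.
\end{Proposition}

\begin{Proposition}[{\cite[Chapter 15]{gt}}]\label{lu}
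Let $Qw=A^{ij}(x,Dw)w_{ij}+b(x,Dw)$ be uniformly elliptic, with smooth coefficients on a closed ball $\overline B$. Assume $A^{ij}=\delta^{ij}$ and $b=0$ for large $\|Dw\|$. Then $Qw=0$ has a solution in $C^\infty(B)\cap C^0(\overline B)$ with any prescribed continuous boundary values.
\end{Proposition}

The next lemma is the central step.

\begin{Lemma}\label{diamond}
Let $u$ be a supersolution on a simple neighbourhood, and let $D$ be the diamond of two of its points $y\ll z$. If $u_*\geq c$ in the interior of $D$ and $u_*>c$ on $\partial^+D$, then $u_*>c$ on $D\setminus\{y\}$.
\end{Lemma}
\begin{proof}
We take $c=0$. Let $\ell$ be the Lorentzian distance from $y$. Since $\ell^2$ extends smoothly, $\ell L\ell$ is bounded on $D\cap I^+(y)$, and (\ref{chain}) gives $L\ell^k>0$ for large $k$. For small $\kappa>0$ we have $u_*\geq\kappa\ell^k$ on $\partial^+D$. A negative infimum of $u_*-\kappa\ell^k$ on $D\cap I^+(y)$ would be attained in the interior, which is impossible for a supersolution. Thus $u_*>0$ on $D\cap\{v>0\}$.

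Suppose the lemma fails. The compact set $D\cap\{u_*\leq0\}$ lies in $\{v=0\}$, and the maximum $s_0$ of $s$ on it belongs to $(0,1)$. We shall prove that $u_*>0$ on $\{v=0,\ s=s_0\}$, which is a contradiction. We work in a fixed compact set $\{|v|\leq v_1,\ s_0/2\leq s\leq1\}$ disjoint from $\gamma$.

\medskip\noindent
\emph{Step 1: the barriers.} Put
\[
m=\frac{2-p}{4(1-p)},\qquad\lambda=-\log|v| .
\]
For a function $\phi(s)$ with $\phi\leq2$ and $\phi'\geq1$, to be chosen, define on $\{\pm v>0\}$
\[
w^\pm=\pm|v|^m\exp\big(\pm\sqrt\lambda\,\phi(s)\big),\qquad\mu=m\mp\frac{\phi}{2\sqrt\lambda}.
\]
We use these functions only where $\lambda\geq1$ and $\mu\geq m/2$. There $w=w^\pm$ satisfies $w_v=\mu|w|/|v|>0$ and $w_s=\sqrt\lambda\,\phi'|w|>0$, and
\begin{align*}
\frac{ww_{vv}}{w_v^2}&=1-\frac1\mu\mp\frac{\phi}{4\lambda^{3/2}\mu^2},&
\frac{ww_{ss}}{w_s^2}&=1\pm\frac{\phi''}{\sqrt\lambda\,\phi'^2},\\
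\frac{ww_{vs}}{w_vw_s}&=1-\frac1{2\lambda\mu},&
\frac1m-\frac1\mu&=\mp\frac{\phi}{2m\mu\sqrt\lambda}.
\end{align*}
We insert this in (\ref{null}). Since $2-2p=(2-p)/(2m)$, the leading terms cancel, and
\[
\frac{2\sqrt\lambda\,|w|}{(2-p)\,\omega\,w_vw_s}\,Lw=\frac{\phi''}{\phi'^2}-\phi\left(\frac1{2m\mu}+\frac1{4\lambda\mu^2}\right)+O\left(\frac1{\sqrt\lambda}+\frac1{\phi'}+\sqrt\lambda\,|v|\right).
\]
Hence there is $C_0>0$, independent of $\phi$, such that $Lw>0$ wherever
\begin{equation}\label{cond}
\frac{\phi''}{\phi'^2}+\frac{\max(-\phi,0)}{2m\mu}>C_0 .
\end{equation}

Let $A=2m(m+1)(C_0+2)$, and choose $v_0<v_1$ such that $\sqrt\lambda\geq\max(A,1,2/m)$ for $|v|\leq v_0$. Where $\phi\leq-A$ we then have $\mu/|\phi|\leq(m+1)/A$, so the second term of (\ref{cond}) is at least $C_0+2$. Define $\phi$ by
\[
\phi'=K_0\left(e^{(2C_0+3)(\phi+A)}+e^{-(\phi+A)}\right),\qquad\phi(s_0)=\tfrac32,
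\]
with $K_0\geq1$. Then $\phi''/\phi'^2\geq-1$ everywhere, and $\phi''/\phi'^2\geq C_0+1$ where $\phi\geq-A$. Thus (\ref{cond}) holds. There are finite numbers $s_-<s_1<s_0<s_+$ with
\[
\lim_{s\downarrow s_-}\phi(s)=-\infty,\qquad\phi(s_1)=1,\qquad\phi(s_+)=2,
\]
and they lie in $(s_0/2,1)$ if $K_0$ is large. As $s_+>s_0$, lower semicontinuity gives $v_2>0$ such that
\begin{equation}\label{top}
\min\{u_*:\ s=s_+,\ -v_2\leq v\leq v_0\}>0 .
\end{equation}

\medskip\noindent
\emph{Step 2: comparison on each side.} On $\{0<v\leq v_0,\ s_-<s\leq s_+\}$ we have $\mu\geq m/2$ and $u_*>0$. The function $w^+$ tends to zero uniformly as $v\to0$ or $s\to s_-$. On the faces $v=v_0$ and $s=s_+$, the function $u_*$ has a positive lower bound. Since $Lw^+>0$, it follows that $u_*\geq\kappa w^+$ in this region for some $\kappa>0$.

The function $u$ may jump across $\{v=0\}$, so on the other side we shift the barrier. For $0<\varepsilon<v_0$ let $w=w^-(v-\varepsilon,s)$, on the region
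\[
\varepsilon-v_0\leq v<\varepsilon,\qquad s_-<s\leq s_+,\qquad w\geq-1 .
\]
Step 1 applies with $v-\varepsilon$ in place of $v$. The condition $w\geq-1$ reads $-\phi\leq m\sqrt\lambda$, so $\mu\geq m/2$ and $Lw>0$. Near $v=\varepsilon$ we have $u_*>0>w$, and away from $v=\varepsilon$ the region stays away from $s=s_-$. On the faces $w=-1$ and $v=\varepsilon-v_0$, and on the part of $s=s_+$ not covered by (\ref{top}), $|w|$ has a positive lower bound independent of $\varepsilon$. Since $u_*$ is bounded below, comparison gives $u_*\geq Kw$ with $K$ independent of $\varepsilon$.

Letting $\varepsilon\to0$, we obtain for $s_1\leq s\leq s_+$
\begin{equation}\label{sides}
u_*\geq\kappa\,v^me^{\sqrt\lambda}\quad(0<v\leq v_0),\qquad u_*\geq-K|v|^m\quad(-v_0<v\leq0).
\end{equation}

\medskip\noindent
\emph{Step 3: crossing the cone.} Put $\beta=2(s_+-s_1)/(s_0-s_1)$. For small $\varepsilon>0$, consider on the set $\{-\beta\varepsilon\leq v\leq\varepsilon,\ s_1\leq s\leq s_+\}$ the functions
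\[
b=\frac v\varepsilon+2\,\frac{s-s_1}{s_0-s_1},\qquad w=K(\beta\varepsilon)^m\big(e^{k(b-1)}-2\big).
\]
Here $|\nabla b|^2$ is comparable to $1/\varepsilon$, and $Lb=O(1/\varepsilon)$ by (\ref{null}). By (\ref{chain}), $Lw>0$ for some $k\geq1$ independent of $\varepsilon$.

On the faces $s=s_1$ and $v=-\beta\varepsilon$ we have $b\leq1$, so $w\leq-K(\beta\varepsilon)^m\leq u_*$. Everywhere $w\leq C\varepsilon^m$. So for small $\varepsilon$ we have $w\leq u_*$ on $s=s_+$ by (\ref{top}), and on $v=\varepsilon$ because of the unbounded factor $e^{\sqrt\lambda}$ in (\ref{sides}). Hence $u_*\geq w$ on the whole set. On $\{v=0,\ s=s_0\}$ we have $b=2$ and $w>0$, as required.
\end{proof}

We now prove regularity in the absence of level segments.

\begin{Proposition}\label{regular}
Let $u$ be $p$-harmonic on a simple neighbourhood of a point $o$. Assume that $u^*(y)<u_*(x)$ whenever $y\leq x$ and $y\neq x$. Then $u$ is smooth and temporal near $o$.
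\end{Proposition}
\begin{proof}
We use normal coordinates centred at $o$ with $T(o)=\partial_0$, and put $f(x,y)=u_*(x)-u^*(y)$. This function is lower semicontinuous.

\medskip\noindent
\emph{Step 1: the hyperbolic angle is bounded.} Fix a small $r_0>0$, and then $0<\rho<\min(\rho_0,r_0^2/2)$. Let $\mathcal C$ be the compact set of pairs with
\[
\|y\|\leq2r_0,\qquad0\leq\tau\leq\rho,\qquad r\leq2\rho,
\]
and let $\mathcal B=\mathcal C\cap\{f\leq0\}$. By hypothesis, $\nu<0$ on $\mathcal B$ away from the diagonal. By compactness we can choose $0<\delta\leq1/4$ with $\nu<-2\delta\rho$ on $\mathcal B\cap\{\tau=\rho\}$. We claim that, for every $y_0$ with $\|y_0\|\leq r_0$, the function (\ref{Phi}) is nonpositive on $\mathcal B$.

Suppose $\Phi_0=\max_{\mathcal B}\Phi>0$. Every maximum point then satisfies (\ref{range}) and is interior to $\mathcal C$. On the compact set $\mathcal C\cap\{\Phi=\Phi_0+1/j\}$ we have $f\geq m_j$ for some $0<m_j\leq1/j$. Choose smooth functions $\chi_j$ with $\chi_j'>0$ and
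\[
\chi_j(\Phi_0-1/j)<\min_{\mathcal C}f,\qquad\chi_j(\Phi_0)=0,\qquad\chi_j(\Phi_0+1/j)<m_j .
\]
The minimum of $f-\chi_j(\Phi)$ on $\mathcal C\cap\{|\Phi-\Phi_0|\leq1/j\}$ is nonpositive. It is attained at a pair where $|\Phi-\Phi_0|<1/j$ and $f\leq1/j$. These pairs accumulate only at maximum points of $\Phi$ on $\mathcal B$. So for large $j$ we have a local minimum at which (\ref{range}) holds. The vectors of Lemma \ref{two} are annihilated by $d\Phi$, and therefore
\[
\sum_\mu\nabla^2(\chi_j\circ\Phi)(V_\mu,V_\mu)=\chi_j'\sum_\mu\nabla^2\Phi(V_\mu,V_\mu)>0 .
\]
This contradicts Proposition \ref{sums} and proves the claim.

Taking $y=y_0$, we find that $f>0$ if $0<\tau\leq\rho$ and $r\leq(1+\delta)\tau$. Thus, in a small ball about $o$,
\begin{equation}\label{wide}
f(x,y)>0\quad\mbox{if }x-y\in\Gamma\setminus\{0\},\qquad\Gamma=\{(z^0,\vec z):\|\vec z\|\leq(1+\delta/2)z^0\}.
\end{equation}
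If a $C^2$ function touches $u^*$ from above or $u_*$ from below, its differential lies in the dual cone $\Gamma^*$. After shrinking the ball, the nonzero elements of $\Gamma^*$ are uniformly future timelike. The coordinate matrix $a(x,\zeta)$ is then smooth, homogeneous of degree zero in $\zeta$, and uniformly positive definite for $\zeta\in\Gamma^*\setminus\{0\}$.

\medskip\noindent
\emph{Step 2: two-sided gradient bounds.} Let $l$ be a linear function, $h$ a vector, $P\geq0$, and $z=x-y-h$. Suppose that
\begin{equation}\label{test}
f(x,y)-l(z)-\phi(\|z\|)+P\|y-y_0\|^2
\end{equation}
has a local minimum with $z\neq0$ and $\phi''\geq0$. Put $\zeta=dl+\phi'z/\|z\|$, and assume that $\zeta\neq0$, that $|\phi'|\leq20\|\zeta\|$, and that
\[
\epsilon=\|x-y\|+P\|y-y_0\|/\|\zeta\|
\]
is smaller than a suitable fixed constant. We claim that
\begin{equation}\label{IL}
\phi''\leq C\left(P+\|\zeta\|+\|\zeta\|\,\epsilon^2/\|z\|\right).
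\end{equation}
Indeed, the two test differentials $\zeta$ and $\zeta'=\zeta+2P(y-y_0)$ lie in $\Gamma^*\setminus\{0\}$. The matrices $\sigma=a(x,\zeta)^{1/2}$ and $\sigma'=a(y,\zeta')^{1/2}$ differ by $O(\epsilon)$. Take a Euclidean orthonormal basis $(b_\mu)$ with $\sigma b_0$ parallel to $z$. Apply Proposition \ref{sums} to the pairs $(\sigma b_0,-\sigma'b_0)$ and $(\sigma b_i,\sigma'b_i)$, $i\geq1$. In each pair the difference of the two vectors has a component $O(\epsilon)$ orthogonal to $z$. In the first pair its component along $z$ is bounded away from zero. The Christoffel terms are $O(\|\zeta\|)$, and (\ref{IL}) follows.

We use (\ref{IL}) three times, shrinking the ball each time. In each case we show that (\ref{test}) has no negative minimum, for any $y_0$ near $o$, and then set $y=y_0$. In (a) and (b) we minimize over $\|y-y_0\|\leq r_1$, $\|z\|\leq r_1$, with $r_1$ small, $l=0$ and $P=r_1^{-2}\,\mathrm{osc}\,u$. For large $\Lambda$ a negative minimum is then interior, and $\|z\|\to0$ there as $\Lambda\to\infty$.

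(a) Take $\phi(t)=-\Lambda t^{1/2}$, and let $h$ be a small positive multiple of $\partial_0$. At a negative minimum $f<0$, so (\ref{wide}) gives $\|z\|\geq\|h\|/C$. Hence $z\neq0$ and $\|x-y\|\leq C\|z\|$. Now $\phi''=\|\zeta\|/(2\|z\|)$, while $\|\zeta\|\to\infty$ and $\epsilon\to0$ as $\Lambda\to\infty$, uniformly in $h$. So (\ref{IL}) fails for large $\Lambda$. Letting $h\to0$ we obtain $f(x,y)\geq-\Lambda\|x-y\|^{1/2}$. Thus $u=u_*=u^*$ is H\"older continuous with exponent $1/2$.

(b) Take $\phi(t)=-\Lambda(t-\frac12t^{5/4})$ and $h=0$. At a negative minimum, (a) gives $z\neq0$ and $P\|y-y_0\|^2\leq C\|z\|^{1/2}$. So $\epsilon^2\leq C\|z\|^{1/2}$, and (\ref{IL}) yields $\|z\|^{-3/4}\leq C(1+\|z\|^{-1/2})$. This is false for large $\Lambda$. Thus $u$ is Lipschitz.

(c) Take $h=0$, $P=\kappa$, $l(z)=\kappa z^0$ and $\phi(t)=\kappa(t^{3/2}-\frac9{10}t)$. We minimize over $z\in\Gamma$, $\|z\|\leq\rho_1$, $\|y-y_0\|\leq r_1$, where $\rho_1\ll r_1^2$. On this set $f\geq0$, and $f$ has a positive lower bound where $\|z\|=\rho_1$. Also $l+\phi\leq0$ on $\partial\Gamma$, since $z^0\leq\|z\|/\sqrt2$ there. For small $\kappa>0$ a negative minimum is therefore interior and satisfies $\|y-y_0\|^2\leq\|z\|$. There $\kappa/20\leq\|\zeta\|\leq2\kappa$ and $\epsilon^2\leq C\|z\|$. So (\ref{IL}) yields $\|z\|^{-1/2}\leq C$, with $C$ independent of $\kappa$ and $\rho_1$. This is false if $\rho_1$ was chosen small. Thus
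\[
u(y+t\partial_0)-u(y)\geq\kappa t/10\qquad\mbox{for $y$ near $o$ and small $t>0$.}
\]

\medskip\noindent
\emph{Step 3: smoothness.} By (b) and (c), the differentials of all functions touching $u$ near $o$ lie in a compact set $\mathcal K\subset\Gamma^*\setminus\{0\}$. Change the coefficients of $L$ outside $\mathcal K$ to obtain an operator $Q$ as in Proposition \ref{lu}. Then $u$ is a viscosity solution of $Qu=0$ in the usual sense. On a small ball $B$, let $w$ be a classical solution with the boundary values of $u$.

Suppose $\max(u-w)>0$, and let $B'\Subset B$ be a neighbourhood of the maximum set. On $B'$ we have
\[
Q(w-\varepsilon e^{kx^1})\leq-\varepsilon e^{kx^1}(k^2/C-Ck)<0
\]
for large $k$. For small $\varepsilon$ the function $u-w+\varepsilon e^{kx^1}$ has its maximum in $B'$, a contradiction. So $u\leq w$, and likewise $u\geq w$. Thus $u$ is smooth, and $du\in\mathcal K$.
\end{proof}

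\noindent
{\bf Proof of Theorem \ref{structure}.}
$(i)$ Take a maximal prolongation of the curve within $Z_c$, and suppose that it has a future endpoint $x\in\Omega$. Then $x\in Z_c$. Choose $z\gg x$ in a simple neighbourhood of $x$. If $y\neq x$ is a point of the curve shortly before $x$, then $u_*\geq u^*(y)\geq c$ on $I^+(y)$, while $u_*(x)\leq c$. By Lemma \ref{diamond} the compact set
\[
\{u_*\leq c\}\cap J^+(y)\cap\big(J^-(z)\setminus I^-(z)\big)
\]
is not empty. These sets decrease as $y$ moves to $x$, so they have a common point $x'$. It satisfies $x\leq x'$, and $x'\neq x$ because $x\in I^-(z)$. Along a causal curve from $x$ to $x'$,
\[
u_*\leq u_*(x')\leq c\leq u^*(x)\leq u^* .
\]
This prolongs the curve within $Z_c$, a contradiction. Time reversal excludes a past endpoint.

$(ii)$ Suppose $u$ is not smooth and temporal near $o$. By Proposition \ref{regular} there are non-constant causal curves from $y_j$ to $x_j$, shrinking to $o$, and numbers $c_j$ with $u_*(x_j)\leq c_j\leq u^*(y_j)$. These curves lie in $Z_{c_j}$, and by $(i)$ they have inextendible prolongations there. We may assume $c_j\to c$. The limit curve theorem \cite[Chapter 3]{bee} gives an inextendible causal limit curve through $o$, which lies in $Z_c$ by semicontinuity.

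If two of its points satisfy $y\ll x$, then $u=c$ on the open set $I^+(y)\cap I^-(x)$. Otherwise the curve is achronal, and so it is a null geodesic.\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{dirichlet}.}
A temporal function increases strictly along causal curves, so (\ref{compat}) is necessary. For the converse we use Perron's method, in the form given by Ishii \cite{is}. On $\overline\Omega$ define the locally bounded causal functions
\[
\underline u(x)=\max_{S_0\cap J^-(x)}\varphi,\qquad\overline u(x)=\min_{S_1\cap J^+(x)}\varphi .
\]
They tend to $\varphi$ at $S_0$ and at $S_1$, respectively. The function $\underline u$ is upper semicontinuous, and it is constant along some causal geodesic from $S_0$ to any given point of $\Omega$. No temporal function can touch it from above, so it is a subsolution.

Let $\mathcal F$ be the set of subsolutions $w$ on $\Omega$ with $\limsup_{x\to z}w(x)\leq\varphi(z)$ for all $z\in\partial\Omega$. It contains $\underline u$ by (\ref{compat}), and each of its members is at most $\overline u$ by causality. So $u=\sup\mathcal F$ is a causal function with $\underline u\leq u\leq\overline u$. It is a subsolution by \cite[Lemma 4.2]{cil}, which applies because being timelike is an open condition.

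Next we check the boundary values. Near $z\in S_0$ take coordinates $(t,\vec x)$ centred at $z$, with $t$ temporal and $S_0=\{t=0\}$. Given $\varepsilon>0$, choose $h$ so small that $b=t+\|\vec x\|^2$ is temporal on the compact cap $\{t\geq0,\ b\leq h\}$, and $\varphi\leq\varphi(z)+\varepsilon$ on its base. By (\ref{chain}),
\[
\psi=\varphi(z)+\varepsilon+K(1-e^{-kb})
\]
satisfies $L\psi<0$ for large $k$. For large $K$ its value on $\{b=h\}$ exceeds the supremum of $\overline u$ near the cap. Hence $w\leq\psi$ on the cap for all $w\in\mathcal F$. Together with $u\geq\underline u$, this shows that $u\to\varphi(z)$ at $z$.

At $z\in S_1$ the time reversed construction gives a temporal $\psi$ on a cap, with $L\psi>0$, $\psi(z)=\varphi(z)-\varepsilon$, $\psi\leq\varphi$ on $S_1$, and $\psi<\underline u$ near the inner boundary of the cap. The function $\max(\underline u,\psi)$, extended by $\underline u$, belongs to $\mathcal F$. Together with $u\leq\overline u$, this shows that $u\to\varphi(z)$ at $z$. In particular $u\in\mathcal F$.

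Suppose that a temporal $\psi$ touches $u_*$ from below at $x_0$, with $L\psi(x_0)>0$. For small $r$ and $\varepsilon$, replace $u$ in the coordinate ball of radius $r$ about $x_0$ by
\[
\max\left(u,\ \psi+\varepsilon(r^2/2-\|x-x_0\|^2)\right).
\]
The new function equals $u$ near the boundary of the ball. It is locally causal, hence causal, and it is a subsolution. So it belongs to $\mathcal F$, but it exceeds $u$ at points near $x_0$. This contradiction shows that $u$ is $p$-harmonic.

Finally, an inextendible causal curve of $\Omega$ runs from a point $y\in S_0$ to a point $x\in S_1$. If it were contained in $Z_c$, we would have $\varphi(y)=c=\varphi(x)$, against (\ref{compat}). By Theorem \ref{structure}, $u$ is smooth and temporal in all of $\Omega$, and so it solves the equation classically.\qed

\section{Spatially compact case}

{\bf Proof of Theorem \ref{compact}.}
$(i)$ The future timelike covectors form a convex set. Hence the difference of two temporal solutions satisfies a linear, locally uniformly elliptic equation without zeroth order term. It vanishes on the boundary of the compact set $\overline\Omega$, and so everywhere, by the strong maximum principle.

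$(ii)$ Let $u$ be $p$-harmonic on $M$, and suppose $Z_c$ contains an inextendible causal curve. For every $x$ this curve meets both $I^+(x)$ and $I^-(x)$, which gives $u^*(x)\leq c\leq u_*(x)$. Thus $u$ is constant. By Theorem \ref{structure}, every non-constant $p$-harmonic function is smooth and temporal.

To construct one, let $t:M\to\R$ be a surjective smooth temporal function whose levels are Cauchy hypersurfaces \cite{besa}. Theorem \ref{dirichlet} gives temporal solutions $u_j$ on $\{|t|<j\}$. After an increasing affine change of their values,
\[
\min_{t=0}u_j=0,\qquad\max_{t=1}u_j=1 .
\]
Fix $y\in M$, and take $t_1>1$ with $\{t=t_1\}\subset I^+(y)$. Choose $k$ with $Le^{kt}>0$ on $\{0\leq t\leq t_1\}$. If $j$ is large and $u_j(y)>0$, comparison on this slab gives
\[
u_j\geq u_j(y)\,\frac{e^{kt}-1}{e^{kt_1}-1}.
\]
Evaluating at $t=1$ bounds $u_j(y)$ from above, independently of $j$. The same argument for $1-u_j$, with time reversed, bounds it from below. By monotonicity the $u_j$ are locally uniformly bounded.

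Pass to a subsequence that converges on a countable dense set $\mathcal Q$, and put
\[
u(x)=\inf\{\lim_ju_j(q):\ q\in\mathcal Q\cap I^+(x)\}.
\]
This function is causal. By monotonicity again, $u^*$ and $u_*$ are the upper and lower relaxed limits of the $u_j$. So $u$ is $p$-harmonic, by the stability of viscosity solutions \cite[Section 6]{cil}. Since $u_*\leq0$ somewhere on $\{t=0\}$ and $u^*\geq1$ somewhere on $\{t=1\}$, it is not constant.\qed

\bigskip
The second alternative in Theorem \ref{structure}$(ii)$ does occur. In Minkowski space let $u=\phi(x^0-x^1)$, with $\phi$ any nondecreasing function. Both envelopes are constant along a family of parallel null lines, so no temporal function touches either of them, and $u$ is $p$-harmonic. It may have jumps, and it may be constant on open sets. For $\phi(t)=\max(t,0)$, a null segment in $\{u=0\}$ that reaches $\{x^0=x^1\}$ transversally can be prolonged within the level set only by turning along a generator of that hyperplane. Thus causal curves cannot be replaced by geodesics in Theorem \ref{structure}$(i)$.

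\end{document}
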